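# The Modular Law in Distinguished Categories and the Zilber-Pink Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in every distinguished category the weakly special closure of a subvariety $W$ is determined by the special closure of $W\times W$. We deduce, without functional transcendence, that Pink's conjecture implies Zilber's, uniformly in families and over all field extensions, even if one only assumes it with a sublinear error. The same holds for variations of mixed Hodge structure.

We also show that weak finiteness is stable under base change, which answers a question of Orr. Finally, we prove that in a category satisfying Pink's conjecture, or only weak finiteness, every simple object is disintegrated or corresponds to $\mathbb G_m$ or to a simple abelian variety.

## 1. Introduction

Barroero and Dill [BD] introduced distinguished categories in order to isolate the formal part of the theory of unlikely intersections. The purpose of this article is to find out how much their four axioms imply, and which geometries can carry a Zilber-Pink conjecture at all. Fields are of characteristic $0$, the letters $K\subset L$ denote algebraically closed fields, varieties are irreducible, and subvarieties are closed.

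The conjecture goes back to Bombieri, Masser and Zannier [BMZ], Zilber [Z1], and Pink [Pin]. Habegger and Pila [HaP] recast it in terms of optimal subvarieties. For mixed Shimura varieties, a proof with a bound in terms of the degree has just been released by OpenAI [OAI], and another has been announced by Alpöge and a collaborator (see [DO]). We use neither. The conjecture for general variations of Hodge structure [Kl, BKU, KT] is open.

The main reduction theorems of [BD] require a fifth axiom (A5), called weak finiteness. In the classical examples it comes from an Ax-Schanuel theorem; for mixed Shimura varieties see [DO]. The theorem on base change requires (A5) also over extensions of the ground field, and the category is then called very distinguished. Orr asked whether this is really a stronger condition [BD, Section 9].

All our results rest on the following identity, proved in Section 3. We write $\langle W\rangle$ and $\langle W\rangle_{\rm ws}$ for the smallest special and weakly special subvarieties containing $W$, and $\delta(W)=\dim\langle W\rangle-\dim W$ for the defect.

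**Theorem 1.1 (Modular Law).** *For every subvariety $W$ of a distinguished variety,*
$$\dim\langle W\times W\rangle=\dim\langle W\rangle+\dim\langle W\rangle_{\rm ws}.$$

In Section 4, we apply it to the Zilber-Pink conjecture.

**Theorem 1.2.** *Let $X$ be an object of any distinguished category over $K$. The following are equivalent.*

1. *For every $\epsilon>0$, all large $n$, and every subvariety $V\subset X^n$, the points $x\in V(K)$ with $\dim\langle x\rangle\le\delta(V)-\epsilon n$ are not dense in $V$.*
2. *(Pink) For every $n$ and every subvariety $V\subset X^n$, the points $x\in V(K)$ with $\dim\langle x\rangle<\delta(V)$ are not dense in $V$.*
3. *(Zilber) Every subvariety of every $X^n$ has finitely many optimal subvarieties.*
4. *For every $n$, every variety $T$ over $K$, and every closed $\mathcal V\subset X^n\times T$, the number of optimal subvarieties of a component of $\mathcal V_t$ is bounded independently of $L$ and of $t\in T(L)$.*

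The proof also applies to variations of mixed Hodge structure (Corollary 4.2).

Obtaining uniformity from fibered powers is an old idea. It appears in [CHM] and, for unlikely intersections, in work of Zilber [Z1], Scanlon [Sc], Kirby and Zilber [KZ], Stoll [St], Pila [Pi], and Pila and Scanlon [PS]. What Theorem 1.1 adds is exact control of special closures in powers, so that no group law and no Ax-Schanuel theorem is needed. Unlike Theorems 10.7 and 12.4 of [BD], our argument does not preserve the dimension of the subvariety.

In Section 5, we study weak finiteness. We denote by (A5′) the axiom (A5) without its requirement that a certain morphism have finite fibers.

**Theorem 1.3.** *In every distinguished category, Pink's conjecture implies (A5′). Weak optimality, (A5′), and (A5) are each preserved under base change. In particular, a distinguished category satisfying (A5) is very distinguished.*

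This answers both questions on base change left open in [BD, Section 9].

In Section 6, we turn to classification. Call $X$ *simple* if $\dim X>0$ and, for every $L$, a weakly special subvariety of $X_L$ that lies in no proper special subvariety is a point or $X_L$. Call $X$ *disintegrated* if, for every $n\ge 2$, the only special subvariety of $X^n$ that surjects onto every pair of factors is $X^n$. Shimura varieties with $\mathbb Q$-simple adjoint group have both properties.

**Theorem 1.4.** *Let $X$ be a simple object of a distinguished category that satisfies Pink's conjecture, or only (A5′). Suppose that $X$ is not disintegrated. Then there exist a field $L$, a group $G$ over $L$ that is $\mathbb G_m$ or a simple abelian variety, and a subvariety $\Gamma\subset X_L\times G$, dominant and generically finite over both factors, with the following property. If a subvariety of $\Gamma^n$ dominates every factor, then the closure of its image in $X_L^n$ is weakly special if and only if the closure of its image in $G^n$ is a coset.*

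The idea of applying geometric stability theory to special subvarieties is due to Zilber [Z2], who worked with a different set of axioms. In our setting, Theorem 1.1 excludes the field-like case of his trichotomy. Theorems of Hrushovski and Pillay then produce the group, and weak finiteness forces it to be semiabelian, with all its cosets weakly special.

In Section 7, we show that the Zilber-Pink conjecture is not a formal consequence of weak finiteness together with the André-Oort and Mordell-Lang statements.

These results are structural. We prove no new case of the Zilber-Pink conjecture, and we do not classify the disintegrated objects.

## 2. Special families and rank functions

A distinguished category $\mathfrak C$ over $K$ is a category with a functor to varieties over $K$ that satisfies the following axioms [BD, Section 2].

- **(A1)** Products exist and are preserved by the functor.
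- **(A2)** The reduced fibered product of two morphisms is a finite union of images of morphisms.
- **(A3)** There is a final object, and it is a point.
- **(A4)** Every morphism $\psi$ has closed image and satisfies $\psi\psi_1=\psi_3\psi_2$, where $\psi_1$ is finite and surjective, $\psi_2$ is surjective with irreducible fibers of constant dimension, and $\psi_3$ has finite fibers.

Images of morphisms are *special*. Components of sets $\phi(\psi^{-1}(y))$ are *weakly special*. The base change $\mathfrak C_L$ is again distinguished, and its special subvarieties are the base changes of those in $\mathfrak C$. We use the following facts [BD, Lemmas 6.7, 6.8, and 7.4].

- **(F1)** Images, components of preimages, and components of intersections of (weakly) special subvarieties are (weakly) special.
- **(F2)** If $S\subset X\times Y$ is special, then every non-empty fiber $S_y\subset X$ is equidimensional of dimension $\dim S-\dim\operatorname{pr}_Y(S)$.

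Set $\delta_{\rm ws}(W)=\dim\langle W\rangle_{\rm ws}-\dim W$. A subvariety $W\subset V$ is *optimal* if every strictly larger subvariety of $V$ has larger defect. It is *weakly optimal* if the same holds for $\delta_{\rm ws}$. Every subvariety of $V$ lies in a (weakly) optimal one of no larger (weak) defect. A weakly optimal $W$ is a component of $V\cap\langle W\rangle_{\rm ws}$.

**Definition 2.1.** A *special family* in $X$ is a special subvariety $S\subset X\times Y$ whose fibers $S_y$ are non-empty and irreducible for all $L$ and all $y\in Y(L)$. These fibers are its *members*. The family is *quasi-finite* if $S\to X$ has finite fibers.

**Lemma 2.2.** *Given morphisms $\phi:Z\to X$ and $\psi:Z\to Y$, there is a special family whose members are exactly the components of the sets $\phi(\psi^{-1}(y))$. It is quasi-finite if $\phi$ has finite fibers.*

*Proof.* Apply (A4) to $\psi$ and let $S$ be the image of $(\phi\psi_1,\psi_2)$. Its fibers $S_{y'}=\phi\psi_1(\psi_2^{-1}(y'))$ are irreducible, and they all have the same dimension by (F2). The set $\phi(\psi^{-1}(y))$ is the union of the $S_{y'}$ for the finitely many $y'\in\psi_3^{-1}(y)$. If $\phi$ has finite fibers, then so does $\phi\psi_1$. ∎

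Thus the weakly special subvarieties are the members of special families. By (A4), every special subvariety is the image of a morphism with finite fibers. So Lemma 2.2 applies to the components of the fibers of any special $S\subset X\times Y$, and it gives a quasi-finite family if $S\to X$ has finite fibers.

**Lemma 2.3.** *Let $S\subset X\times Y$ and $S'\subset X\times Y'$ be special families with $S_b=S'_{b'}$ for some $L$-points $b,b'$. If $\langle b\rangle=Y$, then every member of $S$ is a member of $S'$.*

*Proof.* Let $T=\langle S_b\times\{(b,b')\}\rangle$. By (F1), $T$ surjects onto $Y$ and $T_{(y,y')}\subset S_y\cap S'_{y'}$ for all $y,y'$. Given $y$, choose $y'$ with $T_{(y,y')}\ne\emptyset$. This fiber has dimension $\dim S_b$ by (F2), so $S_y=S'_{y'}$. ∎

For $W\subset X_L$, let $\operatorname{cl}(W)$ be the smallest subvariety of $X$ whose base change contains $W$. A point $a'$ is a *specialization* of $a$ if it lies on $\operatorname{cl}(a)$. If $V$ is defined over a subfield of transcendence degree $c$ over $K$, then
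$$\dim\operatorname{cl}(V^N)\le N\dim V+c.\tag{2.1}$$

For points of distinguished varieties with values in extensions of $K$, set
$$s(a)=\dim\langle a\rangle,\qquad s(a/b)=s(a,b)-s(b).$$
By (F1), $\langle a,b\rangle$ projects onto $\langle b\rangle$. By (F2), $s(a/b)$ is therefore the dimension of every non-empty fiber of this projection. It is also the least dimension of a fiber $S_b\ni a$ with $S$ special. This gives:

- **(R1)** $s(a/b,c)\le s(a/b)$.
- **(R2)** $s(a'/b')\le s(a/b)$ whenever $(a',b')$ is a specialization of $(a,b)$.

**Definition 2.4.** A *rank function* on a variety $X$ over $K$ assigns an integer $s(a)$ to each finite tuple $a$ of points of $X$ with values in an extension of $K$. We require that $s(a)$ depends only on $\operatorname{cl}(a)$, that it is unchanged by permuting or repeating entries, that it vanishes on the empty tuple, and that (R1) and (R2) hold.

Note that $s(a/b)\ge s(a/b,a)=0$. For a subvariety $W\subset X^n_L$ with generic point $a$ over $L$, set
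$$s(W)=s(a),\qquad w(W)=s(W\times W)-s(W),$$
$$\delta(W)=s(W)-\dim W,\qquad \delta_w(W)=w(W)-\dim W.$$
These numbers are invariant under base change, and $\delta(\operatorname{cl}(W))\le\delta(W)$.

**Example 2.5.** Let $K=\mathbb C$ and let $X$ be a smooth variety carrying an admissible graded-polarizable integral variation of mixed Hodge structure. Equip $X^n$ with the direct sum of its $n$ pull-backs. Let $\mathfrak g_a$ be the Lie algebra of the generic Mumford-Tate group on $\operatorname{cl}(a)$. Let $s(a)=\dim(\mathfrak g_{a,\mathbb C}/F^0)$, the dimension of the corresponding Mumford-Tate domain.

By strictness of the Hodge filtration, $s(a/b)=\dim(\mathfrak n_{\mathbb C}/F^0)$, where $\mathfrak n$ is the kernel of the surjection $\mathfrak g_{a,b}\to\mathfrak g_b$. Enlarging $b$ or specializing $(a,b)$ replaces $\mathfrak n$ by a mixed Hodge substructure. Hence $s$ is a rank function.

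## 3. The modular law

Theorem 1.1 says that $w(W)=\dim\langle W\rangle_{\rm ws}$ in a distinguished category, so that $\delta_w=\delta_{\rm ws}$.

*Proof of Theorem 1.1.* Let $W\subset X_L$ and $x\in W(L)$. Then $W$ lies in the fiber $\langle W\times W\rangle_x$, which has dimension $w(W)$. Hence $\dim\langle W\rangle_{\rm ws}\le w(W)$.

Conversely, write $\langle W\rangle_{\rm ws}=S_b$ for a special family $S$ and an $L$-point $b$. Let $(a_1,a_2)$ be a generic point of $W\times W$ over $L$. Then $(a_1,a_1,b)$ is a specialization of $(a_1,a_2,b)$, so (R2) gives
$$s(b/a_1)=s(b/a_1,a_1)\le s(b/a_1,a_2).$$
Rearranged, this reads $s(a_2/a_1)\le s(a_2/a_1,b)$. By (R1),
$$w(W)=s(a_2/a_1)\le s(a_2/b)\le\dim S_b.\qquad∎$$

**Corollary 3.1.** *Only finitely many members of a special family pass through a given point.*

*Proof.* Let $S\subset X\times Y$ be the family and let $b$ be a generic point of $Y$. Set $R=\langle S_b\times S_b\rangle$ and $T=\langle S_b\times S_b\times\{b\}\rangle$. Then $T$ surjects onto $Y$, and $T_y\subset S_y\times S_y$ has dimension $2\dim S_b$ by (F2). So $T_y=S_y\times S_y$, and $S_y\times S_y\subset R$ for every $y$.

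If $x\in S_y$, it follows that $S_y\subset R_x$. By Theorem 1.1, $\dim R_x=\dim S_b=\dim S_y$. Hence $S_y$ is one of the finitely many components of $R_x$. ∎

The next lemma holds for every rank function.

**Lemma 3.2.** *Let $W_1,\dots,W_N$ be subvarieties of $V$. Then:*

1. *$s(V^N)=s(V)+(N-1)w(V)\ge Nw(V)$, and $w(V^N)=Nw(V)$.*
2. *$\delta(W_1\times\dots\times W_N)\le s(V)+\sum_{i=1}^N\bigl(\delta(W_i)-\delta(V)+\delta_w(V)\bigr)$.*

*Proof.* Let $(a_1,\dots,a_N)$ be generic in $V^N$. For $i\ge2$, (R2) and (R1) give
$$w(V)=s(a_i/a_1,\dots,a_1)\le s(a_i/a_1,\dots,a_{i-1})\le s(a_i/a_1)=w(V).$$
Also $w(V)\le s(V)$ by (R1). This proves (1).

Let $(x_1,\dots,x_N)$ be generic in $W_1\times\dots\times W_N$ and let $a$ be generic in $V$. As $(a,x_i)$ lies on $V\times V$, (R2) gives $s(a/x_i)\le w(V)$. Therefore
$$s(x_i/a)=s(x_i)+s(a/x_i)-s(a)\le s(W_i)+w(V)-s(V).$$
By (R1), $s(x_1,\dots,x_N)\le s(a)+\sum_i s(x_i/a)$. Since $w(V)-s(V)=\delta_w(V)-\delta(V)$, we obtain (2). ∎

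**Remark 3.3.** Taking all $W_i$ equal to $W$ and letting $N\to\infty$ gives $\delta(V)-\delta_w(V)\le\delta(W)-\delta_w(W)$. This is the defect condition [BD, Theorem 7.2].

## 4. Zilber-Pink and uniformity

Theorem 1.2 is a special case of the following.

**Theorem 4.1.** *For every rank function on $X$, statements (1) to (4) of Theorem 1.2 are equivalent, with $s(x)$ in place of $\dim\langle x\rangle$.*

*Proof.* The implications (4) ⇒ (3) and (2) ⇒ (1) are trivial. Statement (3) is equivalent to:

> (∗) For every $V\subset X^n$, the union of the subvarieties $W\subset V$ with $\delta(W)<\delta(V)$ is not dense in $V$.

Indeed, each such $W$ lies in a proper optimal subvariety, so (3) implies (∗). Conversely, (∗) puts the proper optimal subvarieties of $V$ into finitely many proper subvarieties, for which they are again optimal, and we induct on the dimension. In particular, (3) implies (2).

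We will use twice that, by (2.1) and Lemma 3.2(1),
$$\delta(\operatorname{cl}(V^N))\ge N\delta_w(V)-c,\tag{4.1}$$
where $c$ depends only on $V$.

*(1) ⇒ (3).* We first prove (2) over every $L$. Let $V\subset X^m_L$ and suppose that $A=\{x\in V(L): s(x)<\delta(V)\}$ is dense in $V$. Set $U=\operatorname{cl}(V^N)\subset X^{mN}$. By Lemma 3.2(2) and (4.1), every $x\in A^N$ satisfies
$$s(x)\le s(V)+N(\delta_w(V)-1)\le\delta(U)-N+c+s(V).$$
By (R2), the same bound holds for all $K$-points of $\operatorname{cl}(x)$. As $x$ varies, these points are dense in $U$. For large $N$, this contradicts (1) with $\epsilon=1/(2m)$.

Now suppose that (∗) fails for some $V$ over $K$. Then the subvarieties $W$ of some fixed dimension $e$ with $\delta(W)<\delta(V)$ have dense union. Fix coordinates on an affine open subset $V_0\subset V$. After passing to a subcollection whose union is still dense, we may assume that every $W$ meets $V_0$ and that the same $e$ coordinates are algebraically independent on every $W$.

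These coordinates define a dominant morphism $V_0\to\mathbb A^e$. Let $L$ be an algebraic closure of $K(\mathbb A^e)$, and let $V'\subset V_L$ be the closure of a component of the geometric generic fiber. Then $\operatorname{cl}(V')=V$, so $\delta(V')=\delta(V)+e$.

The generic points of the $W$ form a dense set of closed points of the generic fiber. Hence the $L$-points above them are dense in the geometric generic fiber. Each such point $x$ satisfies
$$s(x)=s(W)=\delta(W)+e<\delta(V').$$
This contradicts (2) over $L$.

*(3) ⇒ (4).* Suppose that there are components $V_\nu$ of fibers $\mathcal V_{t_\nu}$, with $t_\nu\in T(L_\nu)$, whose numbers of optimal subvarieties tend to infinity. Let $L^*$ be the ultraproduct of the $L_\nu$ along a non-principal ultrafilter, to which "almost all" will refer.

Choosing representatives for the coefficients of its equations, a closed subset $Z^*\subset X^n_{L^*}$ gives closed subsets $Z^*_\nu\subset X^n_{L_\nu}$. For almost all $\nu$, this respects inclusions, finite unions, dimension, and irreducibility, because these are constructible conditions. In particular, some component $V^*$ of $\mathcal V_{(t_\nu)}$ satisfies $V^*_\nu=V_\nu$ for almost all $\nu$.

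It therefore suffices to show, for every subvariety $V^*\subset X^n_{L^*}$, that there is a bound for the number of optimal subvarieties of $V^*_\nu$ valid for almost all $\nu$. We induct on $\dim V^*$.

Let $A_\nu\subset V^*_\nu(L_\nu)$ be the union of all subvarieties of defect less than $\delta(V^*_\nu)$. Let $A^*\subset V^*(L^*)$ be the ultraproduct of the $A_\nu$. If the closure $Z^*$ of $A^*$ is not $V^*$, then $A_\nu\subset Z^*_\nu$ for almost all $\nu$, and we conclude by induction.

Suppose instead that $A^*$ is dense. Take $c$ as in (4.1) for $V^*$, fix $N>s(V^*)+c$, and set $U=\operatorname{cl}((V^*)^N)$. For each $j$ and almost all $\nu$, the variety $(V^*_\nu)^j$ lies in $\operatorname{cl}((V^*)^j)$. By (R2), we get $s(V^*_\nu)\le s(V^*)$ and $w(V^*_\nu)\le w(V^*)$ for almost all $\nu$.

By Lemma 3.2(2), every point of $A_\nu^N$ then lies on a subvariety $W\subset U_{L_\nu}$ with
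$$\delta(\operatorname{cl}(W))\le\delta(W)\le s(V^*)+N(\delta_w(V^*)-1)<\delta(U).$$
By (∗), all these $\operatorname{cl}(W)$ lie in one proper closed subset $U'\subset U$, defined over $K$. So $(A^*)^N\subset U'(L^*)$, and by density $(V^*)^N\subset U'_{L^*}$. This contradicts the definition of $U$. ∎

In Example 2.5, suppose that the period map has finite fibers. Then $\delta(W)$ is the codimension of the period image of $W$ in its Mumford-Tate domain, and (∗) is the Zilber-Pink conjecture of [BKU, KT] for the subvarieties of the powers of $X$.

**Corollary 4.2.** *For such a variation of mixed Hodge structure, statement (1) implies the Zilber-Pink conjecture for all subvarieties of powers of $X$. The conjecture in turn implies that the number of optimal subvarieties is bounded in every algebraic family.* ∎

## 5. Weak finiteness and extensions of algebraically closed fields

We return to a distinguished category $\mathfrak C$ and consider the following axiom.

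- **(A5′)** For every subvariety $V$ of a distinguished variety $X$, there are finitely many special families in $X$ such that, for every weakly optimal $W\subset V$, the variety $\langle W\rangle_{\rm ws}$ is a member of one of them.

By Lemma 2.2 and the comment after it, the axiom (A5) of [BD] is the same statement with quasi-finite families.

**Proposition 5.1.** *If Pink's conjecture holds in $\mathfrak C$, then so does (A5′).*

*Proof.* Let $V\subset X$ and $N=\dim X+1$. By Theorem 1.2, $V^N$ has finitely many optimal subvarieties. Let $W\subset V$ be weakly optimal. By Lemma 3.2(1), $W^N$ lies in an optimal $U\subset V^N$ with
$$\delta(U)\le\delta(W^N)\le N\delta_{\rm ws}(W)+\dim X<N(\delta_{\rm ws}(W)+1).$$
Let $U_i$ be the closure of the projection of $U$ to the first $i$ factors, with $U_0$ a point. Then $\delta(U_i)-\delta(U_{i-1})\le\delta_{\rm ws}(W)$ for some $i\ge1$.

Fix $y\in W^{i-1}(K)$. The fiber $(U_i)_y\subset V$ has a component $W'\supset W$, and $\dim W'\ge\dim U_i-\dim U_{i-1}$. This component lies in $\langle U_i\rangle_y$, which has dimension $s(U_i)-s(U_{i-1})$. Hence
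$$\delta_{\rm ws}(W')\le\dim\langle U_i\rangle_y-\dim W'\le\delta_{\rm ws}(W).$$
Weak optimality forces $W'=W$ and equality throughout. So $\langle W\rangle_{\rm ws}$ is a component of $\langle U_i\rangle_y$. There are finitely many $U_i$, and Lemma 2.2 finishes the proof. ∎

We will repeatedly *spread out* a subvariety of $X_L$, that is, view it as the generic member of a family of subvarieties over a $K$-variety $T$. A constructible condition holds for the generic member if and only if it holds on a dense subset of $T(K)$. Being contained in, or equal to, a member of a given special family is such a condition.

**Lemma 5.2.** *A subvariety $W\subset V$ is weakly optimal if and only if $W_L\subset V_L$ is.*

*Proof.* By Theorem 1.1, the weak defect is invariant under base change, which gives "if". Conversely, suppose that $W_L\subsetneq W'\subset V_L$ and $\delta_{\rm ws}(W')\le\delta_{\rm ws}(W)$. Spreading out $W'$ gives a subvariety $W'_t$ over $K$ with $W\subsetneq W'_t\subset V$ and $\delta_{\rm ws}(W'_t)\le\delta_{\rm ws}(W')$. So $W$ is not weakly optimal. ∎

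**Proposition 5.3.** *If $\mathfrak C$ satisfies (A5′), then so does $\mathfrak C_L$.*

*Proof.* Let $U$ be a subvariety over $K$, and consider the finitely many families that (A5′) provides for $U$. We claim that, for every $W\subset U_L$, there are a member $E$ of one of them and a subvariety $W^+$ such that
$$W\subset W^+\subset U_L\cap E,\qquad\dim E-\dim W^+\le\delta_{\rm ws}(W).\tag{5.1}$$
If $L=K$, take for $W^+$ a weakly optimal subvariety containing $W$ of no larger weak defect. In general, the claim says that for some $E$, the set $U_L\cap E$ contains $W$ and has local dimension at least $\dim E-\delta_{\rm ws}(W)$ at every point of $W$. This is a constructible condition, so the claim follows by spreading out $W$.

Now let $V\subset X_L$. We induct on $\dim V$. Set $U_N=\operatorname{cl}(V^N)$. The differences $\dim U_N-\dim U_{N-1}$ are at least $\dim V$, so by (2.1) one of them equals $\dim V$. Fix such an $N$, and let $\pi:X^N\to X^{N-1}$ forget the first factor.

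There is $y\in V^{N-1}(L)$ such that the fiber $(U_N)_y$ has dimension $\dim V$. Then $V$ is a component of this fiber. The weakly optimal subvarieties of $V$ that lie in another component are covered by the inductive hypothesis.

Let $W\subset V$ be weakly optimal and not contained in another component. Apply (5.1) to $W\times\{y\}\subset (U_N)_L$, whose weak defect is at most $\delta_{\rm ws}(W)$. Let $W'$ be a component of $W^+_y$ that contains $W$. Then $W'\subset V$ and
$$\dim W'\ge\dim W^+-\dim\overline{\pi(W^+)}.$$
By (F2), applied to the family of which $E$ is a member, all non-empty fibers of $\pi|_E$ have the same dimension. Thus
$$\dim E_y\le\dim E-\dim\overline{\pi(W^+)}.$$
It follows that $\delta_{\rm ws}(W')\le\dim E_y-\dim W'\le\delta_{\rm ws}(W)$. Hence $W'=W$, and $\langle W\rangle_{\rm ws}$ is a component of $E_y$. The sets $E_y$ are fibers of finitely many special subvarieties, so we conclude by Lemma 2.2. ∎

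To pass from (A5′) to (A5), we must show that (A5) supplies enough quasi-finite families. We start with a statement of Bertini type.

**Lemma 5.4.** *Assume (A5′). Every distinguished variety $Y$ of dimension at least $2$ contains a curve $C$, defined over $K$, with $w(C)=\dim Y$.*

*Proof.* Let $C\subset Y_L$ be the closure of a generic one-dimensional linear section of an affine open subset of $Y$. It is irreducible, and $\operatorname{cl}(C\times C)=Y\times Y$. So $w(C)=\dim Y$, and $w(C^N)=N\dim Y$ by Lemma 3.2(1).

Spread $C$ out to curves $C_t$ for $t\in T$. Fix $N>\dim T$ and set $U=\operatorname{cl}(C^N)$, so that $\dim U\le N+\dim T$. After shrinking $T$, we have $C_t^N\subset U$ for all $t$.

Suppose that $w(C_t)<\dim Y$ for every $t\in T(K)$. Then $C_t^N$ lies in a weakly optimal $W\subset U$ with
$$w(W)\le\delta_{\rm ws}(C_t^N)+\dim U\le N(\dim Y-2)+N+\dim T<N\dim Y.$$
By (A5′), each $C_t^N$ lies in a member of one of finitely many special families whose members are proper subvarieties of $Y^N$. By constructibility, so does $C^N$. This contradicts $w(C^N)=N\dim Y$. ∎

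**Lemma 5.5.** *Assume (A5). For every special family $S\subset X\times Y$, there is a quasi-finite special family in $X$ that has all members of $S$ among its members.*

*Proof.* Let $r$ be the dimension of the members of $S$, and let $P$ be the image of $S$ in $X$. If $\dim P=r$, then all members equal $P$, and we take the family $P$ over the final object. So assume that $\dim P>r$.

Choose a curve $C\subset Y^2$ by Lemma 5.4. Then $\langle C\rangle=Y^2$ and $\langle C\times C\rangle=Y^4$. For $t=(t_1,t_2)$, write $S^2_t=S_{t_1}\times S_{t_2}$. Let $c,c'$ be independent generic points of $C$, and set $V=\operatorname{cl}(S^2_c)$. Then $\dim V\le2r+1$.

The special closure of $S^2_c\times S^2_{c'}\times\{(c,c')\}$ surjects onto $Y^4$ with fibers of dimension $4r$, so it equals $S^4$. Hence $\langle V\times V\rangle=P^4$, and
$$w(V)=2\dim P>\dim V.$$
Thus $V$ is not weakly special. For all but finitely many $t\in C(K)$, the weakly special variety $S^2_t$ is therefore a hypersurface of $V$ and is weakly optimal.

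By (A5), infinitely many $S^2_t$ are members of one quasi-finite special family $S'\subset X^2\times Y'$. By constructibility, so is $S^2_c$. By Lemma 2.3, so is $S_b\times S_b$ for a generic point $b$ of $Y$, say $S_b\times S_b=S'_{b'}$.

Pull $S'$ back to $X\times Y'$ along the diagonal of $X$. The result is a finite union of special subvarieties with finite fibers over $X$, and its fiber over $b'$ is $S_b$. By Lemma 2.2, $S_b$ is a member of a quasi-finite special family. By Lemma 2.3, so is every member of $S$. ∎

*Proof of Theorem 1.3.* By Propositions 5.1 and 5.3 and Lemma 5.2, only the statement about (A5) remains. If $\mathfrak C$ satisfies (A5), then $\mathfrak C_L$ satisfies (A5′). Lemma 5.5 replaces the families by quasi-finite ones. ∎

## 6. Groups in distinguished categories

In this section we use geometric stability theory, for which we refer to [Pil]. We may assume that the objects of $\mathfrak C$ form a set. Indeed, we can pass to a small full subcategory that contains the given object, is closed under the constructions in (A1) to (A4), and realizes all special subvarieties and special families in its objects.

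Let $\Omega\supset K$ be a very large algebraically closed field. Let $\mathcal M$ be the structure with a sort $X(\Omega)$ for each object $X$ and a relation for each special subvariety of a product of objects. It is a reduct of the field $\Omega$ with constants for $K$, hence saturated and totally transcendental. "Definable" refers to $\mathcal M$, with parameters, and dimension refers to algebraic varieties. The letters $L$ and $F$ denote small algebraically closed subfields of $\Omega$ containing $K$; they give elementary substructures.

**Proposition 6.1.** *The structure $\mathcal M$ eliminates quantifiers, and dimension is definable in families. Moreover, $\mathcal M$ is one-based: the canonical base of $\operatorname{tp}(a/F)$ is always algebraic over $a$.*

*Proof.* By (F1), two tuples have the same quantifier-free type if and only if they have the same special closure. Suppose that $\langle a\rangle=\langle a'\rangle$, and let $S=\langle a,b\rangle$. Choose $b'$ generic over $K(a')$ in a component of the non-empty fiber $S_{a'}$.

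The special variety $\langle a',b'\rangle\subset S$ surjects onto $\langle a\rangle$, and its fiber over $a'$ has the same dimension as $S_{a'}$. By (F2), it equals $S$. This back-and-forth property gives quantifier elimination.

A set defined without parameters is thus a finite union of open subsets of special subvarieties. By (F2), the fibers of each such open subset are empty or have one fixed dimension. So dimension is definable.

By quantifier elimination, $\operatorname{tp}(a/F)$ is the generic type of the weakly special closure $E$ of the locus of $a$ over $F$. Write $E=S_b$ for a special family $S$ and an $F$-point $b$. The generic type of $E$ over $\Omega$ is the non-forking extension, and an automorphism fixes it if and only if it maps $E$ to itself. So the canonical base is the code of $E$. The conjugates of $E$ over $a$ are members of $S$ that contain $a$, and these are finite in number by Corollary 3.1. ∎

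We use three known results.

- **(M1)** A group interpretable in an algebraically closed field is definably isomorphic to an algebraic group (Weil, van den Dries, Hrushovski; see [Po, Chapter 4]).
- **(M2)** A group $G$ interpretable over a model in a one-based stable theory is abelian-by-finite. Every definable subset of $G^n$ is a finite Boolean combination of cosets of subgroups that are definable over that model [HrP].
- **(M3)** In a one-based totally transcendental theory, a non-trivial minimal type is non-orthogonal to the generic type of an interpretable connected abelian group of $U$-rank $1$ ([Hr]; see [Pil, Chapter 5]).

By (M1), we view groups interpretable in $\mathcal M$ as algebraic groups.

**Theorem 6.2.** *Assume (A5′). Let $G$ be a connected algebraic group that is interpretable in $\mathcal M$ over $L$. Then $G$ is a semiabelian variety, and every connected algebraic subgroup of every $G^n$ is definable over $L$.*

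*Proof.* By (M2), $G$ is commutative. The identity component of a definable subgroup $B\subset G^n$ equals $mB$ for a suitable $m$, so it is definable. By (M2), connected definable subgroups are definable over $L$, and the Zariski closure of a definable set is a finite union of cosets of such subgroups.

Let $H\subset G$ be a connected algebraic subgroup over $\Omega$. Let $\bar H$ be the smallest definable subgroup containing $H$; it is connected. Set $e=\dim\bar H-\dim H$. We will show that $e=0$.

Choose a definable surjection $f:D\to G^2$, where $D$ is a definable subset of a distinguished variety. For some $r$, the definable set over which the fibers of $f$ have dimension $r$ contains a dense open subset $O\subset G^2$. Shrinking $D$, we may assume that all non-empty fibers have dimension $r$ and that $O\subset f(D)$.

Fix $t\in O$ and a field $F\supset L$ over which $D$, $f$, $O$, $H$, and $t$ are defined. Let $g$ be a generic point of $t+H^2$ over $F$, so that $g\in O$. Choose $a\in f^{-1}(g)$ of transcendence degree $r$ over $F(g)$. The locus $V$ of $a$ over $F$ has dimension $2\dim H+r$.

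For $k\ge1$, set
$$H_k=\{(x,kx):x\in H\},\qquad \bar H_k=\{(x,kx):x\in\bar H\}.$$
Let $F_k$ be the algebraic closure of the field generated over $F$ by the class of $g$ in $G^2/H_k$. Over $F_k$, the locus of $g$ is $g+H_k$, and the locus $W_k\subset V$ of $a$ has dimension $\dim H+r$.

The point $a$ lies in $f^{-1}(g+\bar H_k)$. This set is definable over $F_k$ and has dimension at most $\dim\bar H+r$. By quantifier elimination, it contains a dense open subset of $\langle W_k\rangle_{\rm ws}$. Hence $\delta_{\rm ws}(W_k)\le e$.

Each $W_k$ thus lies in a weakly optimal subvariety of $V_\Omega$ that passes through $a$ and has weak defect at most $e$. By Proposition 5.3 and Corollary 3.1, only finitely many weakly optimal subvarieties pass through $a$. So infinitely many $W_k$ lie in one weakly special subvariety $E$ with
$$\dim E\le e+\dim V=e+2\dim H+r.$$

The set $B=\{h\in G^2:\dim(E\cap f^{-1}(h))\ge r\}$ is definable, and $\dim B\le e+2\dim H$. For infinitely many $k$, it contains a dense open subset of $g+H_k$. Hence one of the finitely many cosets making up its closure contains both $g+H_k$ and $g+H_l$ for some $k\ne l$.

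The corresponding definable subgroup contains $H_k+H_l=H^2$, and therefore contains $\bar H^2$. We obtain
$$2e+2\dim H=2\dim\bar H\le\dim B\le e+2\dim H,$$
so $e=0$ and $H=\bar H$.

The same argument applies to $G^n$. If $G$ contained $\mathbb G_a$, then every line through the origin in $\mathbb G_a^2$ would be definable over the small field $L$. There are too many such lines, so $G$ is semiabelian. ∎

*Proof of Theorem 1.4.* By Proposition 5.1, we may assume (A5′). Let $p$ be the type of the points $a$ with $\langle a\rangle=X$. Its global extensions are the generic types of the weakly special subvarieties with special closure $X$. Since $X$ is simple, $p$ is minimal.

Since $X$ is not disintegrated, some special $S\subsetneq X^n$ surjects onto all pairs of factors. The coordinates of a generic point of $S$ realize $p$ and are pairwise independent, but not independent. So $p$ is non-trivial.

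By (M3), there are a field $L$ and a group $G$ as in (M3) such that, over $L$, each non-algebraic realization of $p$ is interalgebraic with a generic element of $G$, and conversely. For $m\ge1$, the definable subgroup $mG$ is infinite, so $mG=G$. Thus $G$ is connected as an algebraic group. By Theorem 6.2, it is semiabelian and its connected algebraic subgroups are definable. Since $G$ has $U$-rank $1$, it is $\mathbb G_m$ or a simple abelian variety.

Interalgebraic elements have the same transcendence degree over $L$, so $\dim X=\dim G$. Choose a generic point $a$ of $X_L$ and an element $g\in G$ interalgebraic with it. The locus $\Gamma$ of $(a,g)$ over $L$ is dominant and generically finite over both factors. The two coordinates of any generic point of $\Gamma$ are interalgebraic in $\mathcal M$ over $L$.

Let $(\mathbf a,\mathbf g)$ be a generic point of a subvariety of $\Gamma^n$ that dominates every factor. Then $\mathbf a$ and $\mathbf g$ are interalgebraic in $\mathcal M$ over $L$. So their loci have the same dimension, and the least dimension of an $L$-definable set containing $\mathbf a$ equals that for $\mathbf g$.

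By quantifier elimination, the first of these numbers is the dimension of the weakly special closure of the locus of $\mathbf a$. By (M2) and Theorem 6.2, the second is the dimension of the smallest coset containing the locus of $\mathbf g$. The theorem follows. ∎

## 7. A very distinguished category in which Zilber-Pink fails

Let $x_1,x_2,\ldots\in\mathbb C$ be algebraically independent. Let $\Delta\subset\mathbb C^*$ be the division group of the group generated by
$$u_k=(x_k+1)\,x_k^{-k},\qquad v_k=(x_k+2)\,x_k^{-k^2}\qquad(k\ge1).$$
Let $\mathfrak C_\Delta$ have the complex tori $\mathbb G_m^n$ as objects, and homomorphisms composed with translations by points with coordinates in $\Delta$ as morphisms.

Since $\Delta$ contains all roots of its elements, (A1) to (A4) hold just as they do for torsion translations. The weakly special subvarieties are the cosets of subtori. So $\mathfrak C_\Delta$ is very distinguished, as the usual category of tori is [BD, Section 9].

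**Proposition 7.1.** *Let $\Lambda\subset\mathbb C^*$ be a finitely generated group, and let $\Delta'$ be the division group of $\Delta\Lambda$. Then the Zariski closure of any subset of $(\Delta')^n$ is a finite union of cosets. Thus the André-Oort and Mordell-Lang statements hold in $\mathfrak C_\Delta$. However, Pink's conjecture fails in $\mathfrak C_\Delta$.*

*Proof.* The curve $\{(x,x+1,x+2)\}\subset\mathbb G_m^3$ lies in no proper coset, so it has defect $2$. For each $k$, its point with $x=x_k$ lies on the special curve $\{(z,u_kz^k,v_kz^{k^2})\}$. So Pink's conjecture fails.

For the first assertion, by Laurent's argument [La] it suffices to prove the following. An equation $c_1\gamma_1+\dots+c_m\gamma_m=0$ with $c_i\in\mathbb C^*$ has, up to scaling, finitely many solutions in $\Delta'$ with no vanishing proper subsum.

Let $F_k$ be the algebraic closure of the field generated by the $c_i$, by $\Lambda$, and by the $x_j$ with $j\ne k$. For all large $k$, the number $x=x_k$ is transcendental over $F_k$. Each ratio $\gamma_i/\gamma_1$ then has the form
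$$c\,x^{-ka-k^2b}(x+1)^a(x+2)^b,\qquad c\in F_k^*,\quad a,b\in\mathbb Q.$$
By Kummer theory, radicals in different classes modulo $F_k(x)^*$ are linearly independent over $F_k(x)$. As no proper subsum vanishes, $a$ and $b$ are integers.

The ratios have zeros and poles only at $0,-1,-2,\infty$. By the theorem of Brownawell and Masser [BM] on vanishing sums of units in function fields, their degrees are bounded in terms of $m$. But the degree is at least $k$ unless $a=b=0$.

So, for $k$ beyond a bound that is independent of the solution, the ratios do not involve $u_k$ or $v_k$. They therefore lie in a fixed group of finite rank. In such a group, the equation has only finitely many solutions with $\gamma_1=1$ and no vanishing proper subsum [ESS]. ∎
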